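\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[top=1.2in,bottom=1.4in,left=1.4in,right=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PSL}{\mathrm{PSL}_2(\mathbb{R})}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\HOS}{\mathrm{Homeo}_+(S^1)}
\newcommand{\id}{\mathrm{id}}

\title[Five involutions and rigidity on $S^1$]{Five involutions and the rigidity of mapping class group actions on $S^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

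\begin{abstract}
Mann and Wolff proved that for $g\geq 2$, an action of the mapping class group
$\Mod_{g,1}$ on the circle has finite cyclic image unless it is semi-conjugate
to the action on the boundary of the surface group. We give a short, elementary
proof. It rests on a subgroup generated by five involutions, present in every
genus, whose action is determined as soon as none of the five acts trivially.
\end{abstract}

\maketitle

\section{Introduction}

Fix a closed oriented surface $\Sigma_g$ of genus $g\geq 2$, with fundamental
group $\Gamma_g$ and mapping class group $\Mod_g$. The Dehn--Nielsen--Baer
theorem identifies $\Mod_{g,1}$, the mapping class group with one marked point,
with the group $\Aut_+(\Gamma_g)$ of orientation-preserving automorphisms of
$\Gamma_g$. We regard $\Gamma_g$ as the subgroup of inner automorphisms, so that
$\Aut_+(\Gamma_g)/\Gamma_g=\Mod_g$. Automorphisms extend to the Gromov boundary
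of $\Gamma_g$, which is a circle, and this defines the \emph{standard action}
$\rho_0\colon\Aut_+(\Gamma_g)\to\HOS$. Its restriction to $\Gamma_g$ is the
action on $\partial\HH^2$ given by any hyperbolic metric on $\Sigma_g$.

Farb \cite[Question~6.2]{Farb} asked whether $\rho_0$ is the only faithful
action of this group on the circle. Mann and Wolff answered the question with
the following theorem. As in their paper, two actions are called
\emph{semi-conjugate} when some orbit of one is in equivariant, cyclic order
preserving bijection with some orbit of the other.

\begin{theorem}[Mann--Wolff \cite{MW}]\label{thm:main}
For $g\geq 2$, every homomorphism $\rho\colon\Aut_+(\Gamma_g)\to\HOS$ satisfies
one of the following.
\begin{enumerate}[\rm(1)]
\item After possibly reversing the orientation of $S^1$, the action $\rho$ is
semi-conjugate to $\rho_0$.
\item $g\geq 3$ and $\rho$ is trivial.
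\item $g=2$ and the image of $\rho$ is conjugate to a subgroup of the rotation
group $\Z/10\Z$.
\end{enumerate}
\end{theorem}

The proof in \cite{MW}, which is the only one we know of, studies the Euler
number of $\rho|_{\Gamma_g}$. A result on rotation numbers from \cite{MW2} and a
pants decomposition show that this number is $0$ or $\pm(2g-2)$. The extremal
values are handled by Matsumoto's rigidity theorem \cite{Mat}. The value $0$ is
handled by computing Euler numbers of orbifold groups, with an extra orbifold in
genus $2$, and applying a marked version of the normal generation theorem of
Lanier and Margalit \cite{LM}.

The purpose of this note is to prove Theorem~\ref{thm:main} with none of these
tools, using only textbook facts. We keep from \cite{MW} the idea of working
with a Fuchsian group that normalizes $\Gamma_g$. The simplification comes from
the choice of this group: it is generated by the half-turns about the vertices
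of a right-angled pentagon. If all five half-turns act nontrivially, then
ping-pong with six intervals produces the semi-conjugacy. If one acts trivially,
then the image of $\rho$ is cyclic, essentially because finite subgroups of
$\HOS$ are cyclic.

Several ingredients have antecedents. Anan'in and Bento Gon\c{c}alves
\cite[Corollary~3.16]{AB} showed that a representation of the pentagon group in
$\PSL$ that kills no generator is discrete and faithful.
Proposition~\ref{prop:pentagon} is the analog for homeomorphisms, and the six
points of Lemma~\ref{lem:six} are the analog of their ``$i$-cycle''. That a
finite configuration of points can determine a semi-conjugacy class is the
principle behind Matsumoto's basic partitions \cite{MatBP}, and obtaining a
semi-conjugacy as a supremum is a device of Ghys \cite{Ghys}. Calegari
\cite{Cal} used torsion in Fuchsian groups to constrain actions on the circle.
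The Dehn twist argument that ends Lemma~\ref{lem:degenerate} is a standard one;
see \cite{HK} and \cite[Section~2]{LM}.

The construction of the semi-conjugacy involves very little of
$\Aut_+(\Gamma_g)$, and so it also gives the following.

\begin{corollary}\label{cor:subgroups}
There is a subgroup $\Delta\subset\Aut_+(\Gamma_g)$, containing $\Gamma_g$ with
finite index, with this property: if $\Delta\subset G\subset\Aut_+(\Gamma_g)$,
then every injective homomorphism $G\to\HOS$ is semi-conjugate to $\rho_0|_G$,
up to orientation.
\end{corollary}

Mann and Wolff ask whether this conclusion holds for all finite index subgroups
$G$. The corollary, proved in Section~\ref{sec:conclude}, covers some subgroups
of arbitrarily large finite index.

\section{Proof of Theorem \ref{thm:main}}

We first reduce the construction of a semi-conjugacy to the subgroup $\Gamma_g$.
We then prove that the pentagon group is rigid, and finally place it between
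$\Gamma_g$ and $\Aut_+(\Gamma_g)$.

All actions on $S^1=\R/\Z$ preserve orientation, and $T$ denotes the translation
$t\mapsto t+1$ of $\R$. A map $S^1\to S^1$ is \emph{monotone} if it lifts to a
continuous, nondecreasing map of $\R$ that commutes with $T$. Besides elementary
hyperbolic geometry, we use the following facts. For the first see \cite{Ghys},
and for the others see \cite[Chapters 1 and 3--5]{FM}.

\begin{enumerate}[(a)]
\item A finite subgroup of $\HOS$ is conjugate to a group of rotations. In
particular it is cyclic.
\item $\Mod_g$ acts transitively on isotopy classes of nonseparating simple
closed curves, and on pairs of simple closed curves that cross exactly once. The
Dehn twists along such a pair satisfy
$\tau_\alpha\tau_\beta\tau_\alpha=\tau_\beta\tau_\alpha\tau_\beta$.
\item $\Mod_g$ is generated by the Dehn twists along Lickorish's curves, any two
of which are joined by a sequence of curves, each crossing the next once. Its
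abelianization is trivial for $g\geq 3$, and is $\Z/10\Z$ for $g=2$.
\end{enumerate}

\subsection{Reduction to the surface subgroup}

As in \cite{MW}, normality and attracting fixed points let one pass from
$\Gamma_g$ to a larger group.

\begin{lemma}\label{lem:extend}
Let $\Gamma_g\subset G\subset\Aut_+(\Gamma_g)$ and let $\rho$ be an action of
$G$ on $S^1$. If a monotone map $h$ satisfies $h\rho(\gamma)=\rho_0(\gamma)h$
for all $\gamma\in\Gamma_g$, then $\rho$ is semi-conjugate to $\rho_0|_G$.
\end{lemma}

\begin{proof}
Let $\varphi\in G$. Since $\Gamma_g$ is normal, the monotone map
$h'=\rho_0(\varphi)^{-1}h\rho(\varphi)$ is also $\Gamma_g$-equivariant. We show
that the closed, $\rho(\Gamma_g)$-invariant set $Z=\{h=h'\}$ is the whole
circle.

Take any $t\in S^1$, and a nontrivial $\gamma\in\Gamma_g$ such that the
repelling point of $\rho_0(\gamma)$ is neither $h(t)$ nor $h'(t)$. Both $h$ and
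$h'$ send any accumulation point of the sequence $\rho(\gamma)^n(t)$ to the
attracting point of $\rho_0(\gamma)$. So $Z$ is nonempty, and
$h(Z)=h'(Z)=S^1$ because $\rho_0(\Gamma_g)$ acts minimally. A monotone map that
is already surjective on $Z$ is constant on the closure of each component of
$S^1\smallsetminus Z$. Hence $h=h'$.

Thus $h$ is $G$-equivariant. Only countably many of its fibers contain more than
one point, and their images form a $\rho_0(G)$-invariant set. The preimage of
any orbit outside this set is a $\rho(G)$-orbit, on which $h$ is injective and
preserves cyclic order.
\end{proof}

\subsection{The pentagon group and its actions}

The \emph{pentagon group} is
\[
\Pi=\langle\, s_0,s_1,s_2,d,e \mid
s_0^2=s_1^2=s_2^2=d^2=e^2=s_2s_1s_0de=1\,\rangle .
\]
The index of $s_n$ is read modulo $3$. Call an action of $\Pi$ on $S^1$
\emph{nondegenerate} if none of the five generators acts as the identity.

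\begin{proposition}\label{prop:pentagon}
Let $\rho$ and $\rho'$ be nondegenerate actions of $\Pi$, with $\rho'$ minimal.
After possibly reversing the orientation of the first circle, there is a
monotone map $h$ such that $h\rho(w)=\rho'(w)h$ for all $w\in\Pi$.
\end{proposition}

By (a), an element of order two in $\HOS$ has a unique lift $S$ to $\R$ with
$S^2=T$, and this lift satisfies $t<S(t)<t+1$. Given a nondegenerate action, we
write $S_n$, $D$, $E$ for these lifts of the generators. We begin by finding the
same configuration of six points in every nondegenerate action.

\begin{lemma}\label{lem:six}
For a nondegenerate action of $\Pi$, after possibly reversing orientation, we
have $S_2S_1S_0=ED$, and there are real numbers $x_n,y_n$ $(n\in\Z)$ with
\begin{gather*}
x_n<y_n<x_{n+1},\qquad x_{n+3}=x_n+1,\qquad y_{n+3}=y_n+1,\\
S_n(x_n)=x_{n+1},\qquad S_n(y_n)=y_{n+1},\qquad D(x_0)=y_0 .
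\end{gather*}
\end{lemma}

\begin{proof}
Since $D^2=E^2$, neither $D<E$ nor $D>E$ can hold everywhere. So $D(x)=E(x)$ for
some $x$, and then $ED(x)=x+1$. The relation in $\Pi$ gives $S_2S_1S_0=T^jED$
for an integer $j$. As $x<S_2S_1S_0(x)<x+3$, we have $j\in\{0,1\}$. Reversing
orientation replaces $T$ by $T^{-1}$ and each of the five lifts $S$ by
$T^{-1}S$, hence $j$ by $1-j$. We may therefore assume $j=0$.

Choose $x_0$ with $D(x_0)=E(x_0)$ and call this common value $y_0$. Then
$D(y_0)=E(y_0)=x_0+1$. We may assume $y_0\leq S_0(x_0)$: otherwise
$x_0+1=S_0^2(x_0)<S_0(y_0)$, and we use the pair $(y_0,x_0+1)$ in place of
$(x_0,y_0)$.

Define the other points by $x_{n+1}=S_n(x_n)$ and $y_{n+1}=S_n(y_n)$. Both
sequences increase, and $x_n<y_n$. Since $S_2S_1S_0=ED$ moves both $x_0$ and
$y_0$ by $1$, we get $x_{n+3}=x_n+1$ and $y_{n+3}=y_n+1$. Finally, if
$y_n\leq x_{n+1}$, then
\[
S_{n-2}(y_{n-2})=y_{n-1}<x_{n+1}=x_{n-2}+1=S_{n-2}(x_{n-1}),
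\]
so $y_{n-2}<x_{n-1}$. Starting from $n=0$, this gives $y_n<x_{n+1}$ for
$n=-2,-4,-6$, hence for all $n$ by periodicity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pentagon}]
Orient both circles as in Lemma~\ref{lem:six}. This is allowed, since a monotone
map stays monotone when both orientations are reversed. We use primes for the
data of $\rho'$. The five maps $S_n\times S_n'$, $D\times D'$, $E\times E'$ of
$\R^2$ have square $T\times T$, and the relation $S_2S_1S_0=ED$ holds in both
coordinates. They therefore define an action of $\Pi$ on the open annulus
\[
\A=\R^2/\langle T\times T\rangle .
\]
We will show that this action has a bounded orbit, and read off $h$ from that
orbit.

Let $I_n$, $K_n$ and $J$ be the images in $\A$ of the rectangles
\[
[x_n,y_n]\times[x_n',y_n'],\qquad
[y_n,x_{n+1}]\times[y_n',x_{n+1}'],\qquad
[y_0,x_3]\times[y_0',x_3'],
\]
respectively. Thus $I_0,K_0,I_1,K_1,I_2,K_2$ form a necklace around $\A$, and
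$J$ contains the last five. The lift $S_n$ sends $[x_n,y_n]$ to
$[x_{n+1},y_{n+1}]$ and $[y_{n+1},x_{n+3}]$ to $[y_{n+3},x_{n+4}]$, while $D$
sends $[x_0,y_0]$ to $[y_0,x_3]$. The same holds with primes. So, with indices
modulo $3$,
\begin{enumerate}[(i)]
\item $s_n$ exchanges $I_n$ and $I_{n+1}$;
\item $s_n$ maps $K_{n+1}\cup I_{n+2}\cup K_{n+2}$ into $K_n$;
\item $d$ exchanges $I_0$ and $J$.
\end{enumerate}

Put $H=\langle s_0,s_1,s_2\rangle$ and $c=s_2s_1s_0=ed$. We claim that
\begin{equation}\label{eq:pingpong}
u(I_0)\subset J\quad\text{for every } u\in H\smallsetminus\langle c\rangle .
\end{equation}
Write $u$ as a word in the $s_n$ with no two consecutive letters equal, and
apply the letters to $I_0$ one at a time. View $I_0,I_1,I_2$ as the vertices of
a triangle, with the edge $I_nI_{n+1}$ labeled $s_n$. As long as each letter
labels an edge at the current vertex, by (i) we walk around the triangle without
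backtracking. If some letter $s_n$ does not, then we are at $I_{n+2}$, and (ii)
sends us into $K_n$. By (ii) again, each later letter $s_m$ sends us into $K_m$.
So we end inside $J$, unless the whole word describes a closed walk without
backtracking. In that case $u$ is a power of $c$. This proves
\eqref{eq:pingpong}.

Let $p\in\A$ be the common image of $(x_0,x_0')$ and $(x_3,x_3')$. It lies in
$I_0\cap J$ and is fixed by $c$, so $H\cdot p\subset J$ by \eqref{eq:pingpong}.
Any $w\in\Pi$ can be written as
\[
w=u_0\,d\,u_1\,d\cdots d\,u_k,\qquad u_i\in H,
\]
and we take $k$ minimal. Since $dcd=c^{-1}$, minimality gives
$u_i\notin\langle c\rangle$ for $0<i<k$. For these $i$ we have
$u_id(J)\subset J$, by (iii) and \eqref{eq:pingpong}. Also $u_k(p)\in J$, and
$u_0d(J)=u_0(I_0)$ is either $I_0$ or a subset of $J$. Hence the orbit
$\Pi\cdot p$ is contained in the compact set $I_0\cup J$.

The preimage $O\subset\R^2$ of this orbit is invariant under $T\times T$ and
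lies within bounded distance of the diagonal. So
\[
F(t)=\sup\{\,v' : (v,v')\in O,\ v\leq t\,\}
\]
is finite and nondecreasing. If $U,U'$ are increasing homeomorphisms of $\R$ and
$U\times U'$ preserves $O$, then $FU=U'F$. Applying this to $T\times T$ and to
the five generators shows that $F$ descends to a map $h\colon S^1\to S^1$ with
$h\rho(w)=\rho'(w)h$ for all $w\in\Pi$. The image of $h$ is $\rho'$-invariant,
hence dense. Thus $F$ has no jumps, and $h$ is monotone.
\end{proof}

\subsection{End of the proof}

Call an element of $\Gamma_g$ \emph{nonseparating} if its conjugacy class is
represented by a nonseparating simple closed curve.

\begin{lemma}\label{lem:tiling}
There is a homomorphism $\iota\colon\Pi\to\Aut_+(\Gamma_g)$ whose image contains
$\Gamma_g$ with finite index, such that for each of the five generators $s$,
some nonseparating $a\in\Gamma_g$ satisfies $\iota(s)\,a\,\iota(s)^{-1}=a^{-1}$.
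\end{lemma}

\begin{proof}
From the cylinder $(\R/(g-1)\Z)\times[-1,1]$, remove the $g-1$ open discs of
radius $\frac14$ centered at the points $(k,0)$, $k\in\Z$. The result $X$ is a
sphere with $g+1$ holes, and we take $\Sigma_g$ to be its double. Let $Q$ be the
finite group generated by the exchange of the two copies of $X$ and by the
reflections
\[
(u,v)\mapsto(-u,v),\qquad (u,v)\mapsto(1-u,v),\qquad (u,v)\mapsto(u,-v),
\]
applied to both copies. Each orbit of $Q$ has exactly one point in the pentagon
$P=X\cap([0,\frac12]\times[0,1])$, whose vertices are
\[
(\tfrac14,0),\quad(\tfrac12,0),\quad(\tfrac12,1),\quad(0,1),\quad(0,\tfrac14).
\]
Every side of $P$ is fixed pointwise by one of the generators of $Q$. The
translates of $P$ tile $\Sigma_g$, four around each vertex, and $Q$ permutes
them simply transitively. Identify $P$ with a regular right-angled hyperbolic
pentagon and transport this metric by $Q$. This gives a $Q$-invariant hyperbolic
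metric on $\Sigma_g$.

The lifts of the elements of $Q$ to $\HH^2$ form a group $W$ of isometries, in
which $\Gamma_g$ is normal and of finite index. It acts simply transitively on
the lifted tiles, so it is generated by the reflections $R_1,\dots,R_5$ in the
consecutive sides of a lift of $P$. Its orientation-preserving subgroup $W_+$ is
then generated by $R_1R_2$, $R_2R_3$, $R_3R_4$, $R_4R_5$, $R_5R_1$. These are
the half-turns about the vertices, and their product is $1$. Sending
$s_2,s_1,s_0,d,e$ to them defines a surjection $\Pi\to W_+$. Composing with the
conjugation action of $W_+$ on $\Gamma_g$ gives $\iota$.

Each vertex of $P$ lies on a nonseparating simple closed curve that is fixed
pointwise by a reflection in $Q$, and is therefore a geodesic. Indeed, four of
the vertices lie on components of $\partial X$, which do not separate the
double. The vertex $(\frac12,0)$ lies on the double of
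$\{\frac12\}\times[-1,1]$, which crosses the curve $v=1$ exactly once. So each
of the five half-turns is centered on the axis of a nonseparating element $a$,
and it conjugates $a$ to $a^{-1}$.
\end{proof}

\begin{lemma}\label{lem:degenerate}
Let $\rho$ be an action of $\Aut_+(\Gamma_g)$ on $S^1$. If $\rho\circ\iota$ is
degenerate, then $\rho$ factors through the abelianization of $\Mod_g$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tiling}, $\rho(a)^2=\id$ for some nonseparating $a$. By (b),
any two nonseparating elements are conjugate in $\Aut_+(\Gamma_g)$ up to
inversion, so the same holds for all of them. If $a_1,b_1,\dots,a_g,b_g$ are
standard generators of $\Gamma_g$, then $a_1$, $b_1$ and $a_1b_1$ are
nonseparating. Hence $\rho(a_1)$ and $\rho(b_1)$ generate a quotient of
$(\Z/2\Z)^2$. This quotient is cyclic by (a), so $\rho$ kills one of $a_1$,
$b_1$, $a_1b_1$. It then kills every nonseparating element, in particular all
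the $a_i$ and $b_i$. Thus $\rho$ descends to $\Mod_g$.

Now view $\Sigma_g$ as the boundary of a thin neighborhood in $\R^3$ of the
union of $g+1$ equally spaced meridians of a round sphere. Let
$\alpha_0,\dots,\alpha_g$ be the curves encircling the $g+1$ tubes at the
equator. The rotation $r$ of order $g+1$ about the polar axis sends $\alpha_i$
to $\alpha_{i+1}$. Together with a half-turn exchanging the poles, it generates
a finite dihedral group of symmetries. The image of this group is abelian by
(a), so $\rho(r)^2=\id$. It follows that
$\rho(\tau_{\alpha_0})=\rho(\tau_{\alpha_2})$.

Let $\beta$ be a simple closed curve that runs up tube $0$ and down tube $1$. It
crosses $\alpha_0$ once, and it misses $\alpha_2$ because $g+1\geq 3$. So
$\rho(\tau_\beta)$ commutes with $\rho(\tau_{\alpha_2})=\rho(\tau_{\alpha_0})$,
and the braid relation becomes $\rho(\tau_\beta)=\rho(\tau_{\alpha_0})$. By (b),
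the twists along any two curves that cross once have the same image. By (c), the
image of $\rho$ is cyclic.
\end{proof}

We can now prove Theorem~\ref{thm:main}. If $\rho\circ\iota$ is degenerate, then
Lemma~\ref{lem:degenerate}, together with (c) and (a), gives conclusion (2) or
(3). Suppose that it is nondegenerate. The action $\rho_0\circ\iota$ is minimal,
since $\iota(\Pi)$ contains $\Gamma_g$. It is nondegenerate by
Lemma~\ref{lem:tiling}, since $\rho_0(a)\neq\rho_0(a)^{-1}$ for nontrivial
$a\in\Gamma_g$. After possibly reversing orientation,
Proposition~\ref{prop:pentagon} gives a monotone map that intertwines $\rho$ and
$\rho_0$ on $\iota(\Pi)$, hence on $\Gamma_g$. Lemma~\ref{lem:extend} gives
conclusion (1). \qed

\section{Concluding remarks}\label{sec:conclude}

\begin{proof}[Proof of Corollary \ref{cor:subgroups}]
Take $\Delta=\iota(\Pi)$. By Lemma~\ref{lem:tiling}, the five generators have
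nontrivial images in $\Delta$. So if $\rho$ is a faithful action of
$G\supset\Delta$, then $\rho\circ\iota$ is nondegenerate.
Proposition~\ref{prop:pentagon} and Lemma~\ref{lem:extend} apply exactly as
above.
\end{proof}

For example, one may take $G=N_m\Delta$, where $N_m$ is the kernel of the action
of $\Aut_+(\Gamma_g)$ on $H_1(\Sigma_g;\Z/m\Z)$. Since $N_m$ contains
$\Gamma_g$, we have $[G:N_m]\leq[\Delta:\Gamma_g]$. So these subgroups have
finite index tending to infinity with $m$.

\begin{remark}
Euler numbers play no part in the proof, but they explain the choice of a
pentagon. With $j$ as in Lemma~\ref{lem:six}, a nondegenerate action of $\Pi$
has orbifold Euler number $\pm(j-\frac12)=\pm\frac12$, while the sphere with
five cone points of order two has Euler characteristic $-\frac12$. Parity alone
therefore forces the Euler number to be extremal. The analog of
Proposition~\ref{prop:pentagon} for six involutions is false, since all six
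could act by the same half-turn.
\end{remark}

\begin{remark}
Like the proof in \cite{MW}, this one depends on torsion. It gives no
information on the question of Mann and Wolff for torsion-free subgroups of
finite index.
\end{remark}

\end{document}
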